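\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Question}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\Ybar}{\overline{Y}}
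\newcommand{\AFp}{\A_{F,\f}^{(p)}}
\newcommand{\AEp}{\A_{E,\f}^{(p)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\dr}{\mathrm{dR}}

\begin{document}

\title[The mod $p$ Jacquet--Langlands relation]{The mod $p$ Jacquet--Langlands
relation via group schemes of height one: Splicing and unsplicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diamond, Kassaei and Sasaki identified the top-dimensional strata of a mod~$p$
Hilbert modular variety of Iwahori level with products of projective bundles over
quaternionic Shimura varieties. We give a shorter proof. On each stratum, the
universal isogeny has a unique factorization governed by two group schemes of
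height one, and the projective bundles parametrize their Lie algebras. This gives
the isomorphism and its inverse over any base, without crystals or a computation
of tangent spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The reduction mod $p$ of a modular curve with $\Gamma_0(p)$-level structure
consists, by Deligne and Rapoport~\cite{DR}, of two copies of the curve of level
prime to $p$. On one copy the universal isogeny is Frobenius, so its kernel is
determined by the Lie algebra of the source. On the other copy the same is true
of the dual isogeny.

For a totally real field of degree $d$ in which $p$ is unramified, the two copies
are replaced by $2^d$ strata in the special fibre of Pappas's model~\cite{P}.
These were studied by Stamm~\cite{St} for $d=2$ and by Goren and
Kassaei~\cite{GK} in general. Following related work of Helm~\cite{He} and
Tian--Xiao~\cite{TX}, Diamond, Kassaei and Sasaki~\cite{DKS} proved that each
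stratum is a product of $\P^1$-bundles over a quaternionic Shimura variety.

We show that their theorem has the same explanation as the statement for modular
curves. On a given stratum the universal isogeny of $p$-divisible groups factors
uniquely as $X_1\to X\to X_2$, where the second map and the dual of the first have
kernels killed by Frobenius, of prescribed types. The two kernels are determined
by their Lie algebras, and the only freedom in these is a choice of lines in
certain planes.

\subsection{Geometric Jacquet--Langlands}
Let $F$ be a totally real field of degree $d$ and $p$ a prime unramified in $F$;
we allow $p=2$. Put $\F=\ol{\F}_p$. Embeddings of $\ol{\Q}$ in $\C$ and
$\ol{\Q}_p$ being fixed, we write $\Theta$ both for the set of real places of $F$
and for the set of homomorphisms $\CO_F\to\F$. The Frobenius automorphism $\phi$
of $\F$ permutes $\Theta$. Fix $J\subset\Theta$, let $\theta\mapsto j_\theta$ be
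its characteristic function, and set
\[
s_\theta=1+j_\theta-j_{\phi\theta},\qquad
\Sigma=\{\,\theta\mid s_\theta\neq1\,\}=\{\,\theta\mid j_\theta\ne j_{\phi\theta}\,\}.
\]
Let $B$ be the quaternion algebra over $F$ whose set of ramified places is
$\Sigma$, and fix an identification $B\otimes\A_\f=M_2(\A_{F,\f})$.

Let $U=U^p\GL_2(\CO_{F,p})$ be a sufficiently small open compact subgroup of
$\GL_2(\A_{F,\f})$. We write $\Ybar_\Sigma$ for the geometric special fibre of the
integral canonical model of the Shimura variety of level $U$ for $B^\times$, and
$\CV_\theta$ for its rank two automorphic bundles. We write $\Ybar_0(p)_J$ for the
stratum indexed by $J$ in the geometric special fibre of the Hilbert modular
variety of level $U_0(p)$. The definitions are those of \cite{DKS}, and are
recalled in \S\S\ref{sec:sv}--\ref{sec:iw}. We prove the following, which is
Theorem~1 (equivalently Theorem~5.3.1) of \cite{DKS}.

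\begin{itheorem}\label{thm:main}
For every $J\subset\Theta$ and every sufficiently small $U$ there is an isomorphism
\[
\Ybar_0(p)_J\stackrel{\sim}{\longrightarrow}
\prod_{\theta\in\Sigma}\P_{\Ybar_\Sigma}(\CV_\theta),
\]
the product being fibred over $\Ybar_\Sigma$. These isomorphisms commute with the
Hecke morphisms $\rho_g$ from level $U_1$ to level $U_2$, for all
$g\in\GL_2(\AFp)$ such that $g^{-1}U_1g\subset U_2$.
\end{itheorem}

We know of two earlier proofs. The one in \cite{DKS} constructs a morphism in a
unitary setting by ``splicing'', and inverts it on $\F$-points by a case-by-case
construction of Dieudonn\'e lattices. It then treats tangent spaces by
Grothendieck--Messing theory and concludes using the smoothness of the strata.
The return to the Hilbert setting requires a comparison of two integral models of
Iwahori level and an analysis of connected components. Micolet~\cite{Mi} proves a
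more general theorem, allowing ramified $p$, smaller strata and other quaternion
algebras. He constructs the inverse in families, by introducing partial Raynaud
group schemes and combining them with crystalline Dieudonn\'e theory. (The exotic
Hecke correspondences of \cite{XZ} and \cite{vHS} relate perfections of special
fibres, so they do not distinguish an isomorphism from a purely inseparable
homeomorphism.)

In our proof the inverse is obtained by writing down two Lie subalgebras
(Proposition~\ref{prop:lines}). A uniqueness statement for an extension of finite
group schemes (Lemma~\ref{lem:ext}) shows that it is the inverse over any base.
The lattice computations, the tangent space argument and the crystals are
therefore unnecessary, and the smoothness of the strata becomes a consequence.
The return to the Hilbert setting is also shorter. We use no unitary integral
model of Iwahori level, and we do not need to know the connected components of
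any Shimura variety.

We take as known the constructions of the objects in the statement, including the
flatness of Pappas's model and the basic theory of integral canonical models. The
other inputs are classical: the classification of group schemes of height one,
Raynaud's equations, and Dieudonn\'e modules over an algebraically closed field.
Each is stated before it is used. We do not treat the other theorems of
\cite{DKS} or the generalizations in \cite{Mi}.

\subsection{Questions}
The argument suggests two problems.

\begin{problem}
Can Lie algebras replace crystals for all the strata considered in \cite{Mi}, at
least when $p$ is unramified?
\end{problem}

\begin{problem}
Lemma~\ref{lem:ext} applies equally to isogenies with Raynaud kernel on unitary
Shimura varieties of higher rank. There, stability under the $p$-th power map is
no longer automatic. Which subschemes of products of projective bundles result?
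\end{problem}

\subsection{Acknowledgments}
The intermediate group $X$ is the splice introduced in \cite{DKS}, and the
implication (1)$\Rightarrow$(2) of Lemma~\ref{lem:ext} is essentially their
Lemma~4.1.1 and its proof. Lemma~\ref{lem:slice} is a shortened form of their
\S2.3, and the idea of correcting by a central Hecke operator comes from their
\S5.3. An inverse in families was first given by Micolet. The auxiliary unitary
varieties go back to Deligne and Carayol, and Lemma~\ref{lem:lattice} plays the
role of \cite[Lemma~5.4]{TX}. Lemma~\ref{lem:transport} is a standard construction,
as in \cite[Ch.~6]{RZ}. Parametrizing isogenies by lines in a Lie algebra is the
idea behind the families of Oort and Moret-Bailly~\cite{MB}.

\section{Shimura varieties}\label{sec:sv}

Let $R\subset\ol{\Q}$ be the strict henselization of $\Z_{(p)}$ determined by our
embeddings; its residue field is $\F$. Integral models are taken over $R$, and
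moduli problems are defined on locally Noetherian schemes. Abelian schemes are
considered up to prime-to-$p$ isogeny, and $V^{(p)}(A)$ is the rational Tate module
away from $p$. We put $\Gamma=\CO_{F,(p),+}^\times$, the group of totally positive
$p$-units of $F$.

The integral canonical models of a Shimura variety with hyperspecial level at $p$
form a tower of smooth schemes with finite \'etale transition maps. The tower is
characterized by the extension property: if $S$ is regular and formally smooth
over $R$, then any morphism from $S[1/p]$ to the limit of the tower extends to $S$
(see \cite{Ki}, and \cite{KMP} for $p=2$).

\subsection{Hilbert modular varieties}
Let $\wt{Y}_U$ be the smooth $R$-scheme classifying tuples
$\underline{A}=(A,\iota,\lambda,\eta)$ over $S$, where
\begin{itemize}
\item $A$ is an abelian scheme with an action $\iota$ of $\CO_{F,(p)}$ making
$\Lie(A)$ invertible over $\CO_F\otimes\CO_S$;
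\item $\lambda$ is an $\CO_F$-linear prime-to-$p$ quasi-polarization;
\item $\eta$ is a $\pi_1$-invariant $U^p$-orbit of linear isomorphisms
$(\AFp)^2\to V^{(p)}(A)$.
\end{itemize}
The Hecke morphism $\rho_g$ precomposes $\eta$ with right multiplication by
$g^{-1}$. The group $\Gamma$ acts by scaling $\lambda$, through a quotient which
acts freely, and $\wt{Y}_U/\Gamma$ is the integral canonical model
$Y_U(G_\emptyset)$ for $G_\emptyset=\Res_{F/\Q}\GL_2$ (see \cite{Ra} and
\cite[\S2]{DS}).

\subsection{Unitary Shimura varieties}

\subsubsection{The Shimura data}
Choose a CM quadratic extension $E/F$, with conjugation $c$, in which every
$v\mid p$ splits, and choose a prime $\tilde v$ of $E$ over each $v$. For
$\theta\in\Theta$ let $\tilde\theta:\CO_E\to\F$ be the extension of $\theta$ whose
kernel is one of the $\tilde v$. Let $G_\Sigma$ be the $\Q$-group $B^\times$. For
$G=G_\Sigma$ or $G_\emptyset$ put
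\[
G'=(G\times\Res_{E/\Q}\G_m)/\Res_{F/\Q}\G_m,
\]
where the last group is embedded antidiagonally. Our identification of
$B\otimes\A_\f$ gives $G'_\Sigma(\A_\f)=G'_\emptyset(\A_\f)$.

Let $D=E\otimes_FB$, with the involution $u\mapsto\ol{u}$ induced by $c$ and the
main involution of $B$. Let $\CO_D$ be the $\Z_{(p)}$-order whose completion is
$M_2(\CO_{E,p})$. The Shimura datum for $G'_\Sigma$ in \cite[\S\S2.2.1, 5.2.1]{DKS}
is the central twist of the one for $G_\Sigma$ determined by the lift
$\{\tilde\theta\mid s_\theta=0\}\cup\{\tilde\theta^c\mid s_\theta=2\}$ of $\Sigma$.
It defines a Hodge structure on $D$, polarized by the trace of the alternating form
\[
\psi(x,y)=\Tr_{E/F}\tr_{D/E}(x\ol{y}\delta)
\]
for a suitable $\delta\in\CO_D^\times$ with $\ol{\delta}=-\delta$
(\cite[Lemma~3.8]{TX}). Any such $\delta$ will do. The involution
$u^*=\delta^{-1}\ol{u}\delta$ is positive and preserves $\CO_D$, and
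\begin{equation}\label{eqn:adj}
\psi(uxa,y)=\psi(x,u^*y\ol{a})\qquad(u\in D,\ a\in B).
\end{equation}
The next lemma lets us use the same data for $G'_\emptyset$.

\begin{lemma}\label{lem:lattice}
There is a left $\CO_D$-module $N$, free of rank four over $\CO_{F,(p)}$, with a
perfect, symmetric, totally positive definite $\CO_{F,(p)}$-bilinear form $b$ such
that $b(ux,y)=b(x,u^*y)$. Moreover there is an isomorphism of
$(D,M_2(\AFp))$-bimodules
\[
D\otimes_F\AFp\cong N\otimes_{\CO_{F,(p)}}(\AFp)^2
\]
carrying $\psi$ to an $(\AFp)^\times$-multiple of $b\otimes\det$.
\end{lemma}

\begin{proof}
Since $E$ splits $B$, the maximal order $\CO_D$ is the endomorphism ring of a free
$\CO_{E,(p)}$-module $N$ of rank two. The involution $*$ is the adjoint involution
of a Hermitian form $b_E$ on $N\otimes\Q$, which is definite at each real place
because $*$ is positive. The ideal generated by $b_E(N,N)$ is stable under $c$, so
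it comes from $F$. By weak approximation we can scale $b_E$ so that this ideal is
trivial and $b_E$ is totally positive definite. The dual lattice of $N$ is
$\CO_D$-stable, hence a multiple of $N$, hence equal to $N$. Take
$b=\Tr_{E/F}\circ b_E$.

The bimodule $D\otimes_F\AFp=M_2(\AEp)$ is the tensor product of the column module
$(\AEp)^2$ with the row module $(\AFp)^2$. The column module is isomorphic to
$N\otimes\AFp$ by Morita equivalence, since invertible $\AEp$-modules are free.
Both forms satisfy (\ref{eqn:adj}), so one is obtained from the other by applying
a bimodule automorphism, that is, an element of $(\AEp)^\times$, in the first
variable. As both are alternating, this element is fixed by $c$.
\end{proof}

\subsubsection{The moduli problems}
Let $V=V^p\CO_{E,p}^\times$ be an open compact subgroup of $\A_{E,\f}^\times$ such
that
\begin{equation}\label{eqn:small}
V\cap\A_{F,\f}^\times\subset U\qquad\text{and}\qquad
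E^\times\cap\{\,y/y^c\mid y\in V\,\}=\{1\}.
\end{equation}
This holds for all sufficiently small $V^p$, since the second intersection consists
of roots of unity. Put $U'=UV\subset G'(\A_\f)$. Let $t$ denote either
$s=(s_\theta)$ or the constant function $1$; we treat these as different labels
even when $\Sigma=\emptyset$. Let $\wt{M}^t_{U'}$ classify tuples
$\underline{A}=(A,\iota,\lambda,\eta)$ over $R$-schemes, where
\begin{itemize}
\item $A$ is an abelian scheme with an action $\iota$ of $\CO_D$ such that
$\Lie(A)_{\tilde\theta}$ has rank $2t_\theta$ and $\Lie(A)_{\tilde\theta^c}$ has
rank $2(2-t_\theta)$ for all $\theta$;
\item $\lambda$ is a prime-to-$p$ quasi-polarization inducing $*$ on $\CO_D$;
\item $\eta$ is a $\pi_1$-invariant $U^pV^p$-orbit of $D$-linear isomorphisms
$D\otimes_F\AFp\to V^{(p)}(A)$ under which the Weil pairing becomes
$\Tr_{F/\Q}(\epsilon\psi)$ for some generator $\epsilon$ of $\AFp(1)$.
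\end{itemize}
For $t=s$ this is the moduli problem for $G'_\Sigma$. For $t=1$,
Lemma~\ref{lem:lattice} identifies it with the moduli problem attached to
$(N\otimes F^2,b\otimes\det)$, whose group of similitudes is $G'_\emptyset$.

\subsubsection{Descent and Hecke action}\label{sss:descent}
Let $(G,t)$ be $(G_\Sigma,s)$ or $(G_\emptyset,1)$, and let $\mathcal{X}$ be the
Hermitian domain of $G$. The Hecke morphisms and the action of $\Gamma$ are defined
as for $\wt{Y}_U$. We use the standard description of the canonical models for $G'$
(see \cite[\S\S5, 8]{Ko} and \cite[\S3]{TX}; this formulation is the one in
\cite[\S2.2]{DKS}). For sufficiently small $U'$, the functor $\wt{M}^t_{U'}$ is a
smooth $R$-scheme, and $\Gamma$ acts through a free action\footnote{To see the
freeness, assume that the image of $U$ in $\PGL_2(F_w)$ is torsion-free for some
$w\nmid p$. If $\mu\in\Gamma$ fixes a geometric point, there is a $D$-linear
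prime-to-$p$ self-quasi-isogeny $\gamma$ preserving the orbit $\eta$ and scaling
$\lambda$ by $\mu$. Then $\gamma^2/\mu$ preserves $\lambda$ and a lattice in
$V^{(p)}(A)$, so it has finite order. Hence $\gamma$ is trivial in $\PGL_2(F_w)$,
so it acts on the $w$-adic Tate module through $E\otimes_FF_w$. As
$E[\gamma]\otimes_FF_w$ acts faithfully there, $\gamma\in U'\cap E^\times$ and
$\mu=\Nm_{E/F}(\gamma)$.} of $\ol{\Gamma}=\Gamma/\Nm_{E/F}(U'\cap E^\times)$. The
quotients $M^t_{U'}=\wt{M}^t_{U'}/\Gamma$ are the integral canonical models for
$G'$, and
\[
M^t_{U'}(\C)=G'(\Q)\backslash(\mathcal{X}\times G'(\A_\f))/U'.
\]
In particular, for $g\in\GL_2(\AFp)$ and $y\in(\AEp)^\times$ we have a finite
\'etale morphism $\rho_{gy}$ from level $U_1V_1$ to level $U_2V_2$ whenever
$g^{-1}U_1g\subset U_2$ and $V_1\subset V_2$.

\subsection{Quaternionic Shimura varieties}

\subsubsection{Relation with the unitary varieties}
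In both cases there is a Hecke-equivariant morphism of canonical models
\[
i_t:Y_U(G)\longrightarrow M^t_{UV}
\]
given on complex points by $[x,g]\mapsto[x,g]$. For $t=s$ it is the morphism of
\cite[\S2.3.3]{DKS}: one applies functoriality to $G\times\Res_{E/\Q}\G_m\to G'$
and restricts to the identity point of the Shimura variety of the torus, which is
an $R$-point since $V\supset\CO_{E,p}^\times$. For $t=1$ it is induced by
\[
\wt{Y}_U\to\wt{M}^1_{UV},\qquad
(A,\lambda,\eta)\mapsto(N\otimes_{\CO_{F,(p)}}A,\ b\otimes\lambda,\ 1\otimes\eta),
\]
which has the stated effect on complex points because
$H_1(N\otimes A)=N\otimes H_1(A)$. Let $C_V$ be the finite group
$\A_{E,\f}^\times/E^\times\A_{F,\f}^\times V$. By weak approximation it is a
quotient of $(\AEp)^\times$.

\begin{lemma}\label{lem:slice}
There are locally constant functions $\kappa_t:M^t_{UV}\to C_V$ such that $i_t$ is
an isomorphism onto $\kappa_t^{-1}(1)$, and $\kappa_t\circ\rho_{gy}=y\kappa_t$ (in
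$C_{V_2}$) for all $\rho_{gy}$ as above.
\end{lemma}

\begin{proof}
By Hilbert's Theorem~90 we have $G'(\Q)=E^\times G(\Q)$ and
$G'(\A_\f)=\A_{E,\f}^\times G(\A_\f)$. So on complex points we can define
$\kappa_t[x,gy]=y$ for $g\in G(\A_\f)$ and $y\in\A_{E,\f}^\times$. This function
has the required equivariance, and its fibre over $1$ is the image of $i_t$.

Suppose that $i_t[x,g]=i_t[x',g']$. Then $x=\gamma x'$ and $g=\beta\gamma g'uy$
with $\gamma\in G(\Q)$, $\beta\in E^\times$, $u\in U$ and $y\in V$. It follows that
$\beta y\in\A_{F,\f}^\times$, so $y/y^c=\beta^c/\beta$. By (\ref{eqn:small}) we get
$\beta\in F^\times$ and $y\in U$, and hence $[x,g]=[x',g']$. Thus over $\C$ the map
$i_t$ is a bijection of smooth varieties onto $\kappa_t^{-1}(1)$, and so an
isomorphism onto it.

The fibres of $\kappa_t$ are the translates of the image of $i_t$ by the $\rho_y$,
so they are defined over $R[1/p]$. Since $M^t_{UV}$ is smooth over $R$, the
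function $\kappa_t$ extends to it. The open and closed subschemes
$\kappa_t^{-1}(1)$ form a tower of smooth models for the Shimura variety of $G$,
and they inherit the extension property. They are therefore the canonical models,
and $i_t$ is an isomorphism onto them.
\end{proof}

\subsubsection{Automorphic vector bundles}\label{sss:bundles}
Write $\CO_D\otimes\Z_p=M_2(\CO_{F,p})\times M_2(\CO_{F,p})$, where the first factor
corresponds to the primes $\tilde v$, and let $e$ be the idempotent
$\left(\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right),0\right)$. On
$\wt{M}^s_{U',\F}$ we have the rank two bundles
$\wt{\CV}_\theta=\CH^1_\dr(A)_{\tilde\theta}\,e$. The action of $\Gamma$ and the
Hecke morphisms do not change $(A,\iota)$, so they lift to $\wt{\CV}_\theta$. For
sufficiently small $U'$ the elements of $U'\cap E^\times$ are congruent to $1$ mod
$p$, and $\wt{\CV}_\theta$ then descends to $M^s_{U',\F}$. The bundle $\CV_\theta$
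on $\Ybar_\Sigma=Y_U(G_\Sigma)_\F$, with its Hecke action, is by definition the
pull-back of the descended bundle by $i_s$ (\cite[\S3.1.3]{DKS}).

\section{Iwahori level structures}\label{sec:iw}

All group schemes are commutative, and \emph{finite} means finite locally free. A
\emph{module} is a finite group scheme or a $p$-divisible group with an action of
$\CO_{F,p}$. Homomorphisms and submodules respect the action, and $\CO_{F,p}$ acts
on duals by transposition. Unless stated otherwise, the base $S$ is an $\F$-scheme.
The Lie algebra and the sheaf $\omega$ of invariant differentials of a module then
decompose into components indexed by $\Theta$.

\subsection{Raynaud group schemes and strata}

\subsubsection{Raynaud's equations}\label{sss:raynaud}
Let $H$ be a finite module killed by $p$. We call $H$ \emph{Raynaud} if, for each
$v\mid p$, every character of $(\CO_F/v)^\times$ occurs with rank one in the
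augmentation ideal of $H[v]$. For $\theta$ factoring through $\CO_F/v$, let
$\CL_\theta$ be the eigenspace for the character $\theta$. Raynaud's theorem
\cite[Thm.~1.4.1]{Ray} shows that if the $x_\theta$ are local generators of the
$\CL_\theta$, then
\begin{equation}\label{eqn:ray}
\CO_H=\CO_S[x_\theta]_{\theta\in\Theta}/(x_\theta^p-a_\theta x_{\phi\theta})
\end{equation}
for some $a_\theta\in\CO_S$. In particular
$\omega_{H,\phi\theta}\cong\CO_S/(a_\theta)$, so
\begin{equation}\label{eqn:nil}
\omega_{H,\phi\theta}\text{ is invertible}\iff x_\theta^p=0.
\end{equation}
The augmentation ideals of $H[v]$ and $H[v]^\vee$ are dual, eigenspace by
eigenspace. Hence $H^\vee$ is also Raynaud, say with generators $y_\theta$. The
monomials $x^m$ and $y^m$ with $0\le m_\theta<p$ are bases of $\CO_H$ and
$\CO_{H^\vee}$. They are dual bases up to units, because for each $v$ the
non-constant monomials belonging to $H[v]$ have distinct characters.

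We say that a finite module $H$ is a \emph{$J$-module} if it is Raynaud,
$\omega_{H,\theta}$ is invertible for all $\theta\notin J$, and
$\omega_{H^\vee,\theta}$ is invertible for all $\theta\in J$.

\subsubsection{The strata}\label{sss:strata}
Pappas's model $\wt{Y}_{U_0(p)}$ classifies pairs $(\underline{A},H)$ over
$R$-schemes, where $\underline{A}$ is a point of $\wt{Y}_U$ and $H\subset A[p]$ is
a finite submodule such that $H=H^\perp$ for the Weil pairing. The target of
$f:A\to A/H$ then also underlies a point of $\wt{Y}_U$ (\cite[Lemma~2.1.2]{GK}).
Let $\wt{Y}_0(p)_J$ be the closed subscheme of the special fibre where
$\Lie(f)_\theta=0$ for $\theta\notin J$ and $\Lie(f^\vee)_\theta=0$ for
$\theta\in J$. By definition $\Ybar_0(p)_J=\wt{Y}_0(p)_J/\Gamma$.

The universal $H$ is Raynaud. Indeed the ranks of the eigenspaces are locally
constant, the model is flat (\cite[Thm.~2.2.2]{P}), and $H\cong\CO_F/p$ at
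geometric points of characteristic zero. Furthermore $\omega_{H,\theta}$ is the
cokernel of the map of line bundles dual to $\Lie(f)_\theta$, so it is invertible
if and only if $\Lie(f)_\theta=0$. The same holds for $H^\vee=\ker f^\vee$. Thus
\emph{$\wt{Y}_0(p)_J$ classifies the pairs $(\underline{A},H)$ in which
$H\subset A[p]$ is a $J$-module and $H=H^\perp$.}

\subsubsection{Dieudonn\'e modules}\label{sss:dieu}
Over an algebraically closed field of characteristic $p$ we use the following
properties of the contravariant Dieudonn\'e functor $\D$ (\cite{Od}, \cite{BBM}).
It is exact, faithful and compatible with duality. If $H$ is killed by $p$ and has
order $p^n$, then $\D(H)$ has dimension $n$ and has $\omega_H^{(p)}$ as a quotient.
A prime-to-$p$ quasi-polarization on $A$ induces a perfect skew-symmetric form on
$\D(A[p^\infty])$. Finally, for a $p$-divisible module $X$,
\begin{equation}\label{eqn:height}
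\rk\Lie(X)_\theta+\rk\Lie(X^\vee)_\theta=\rk\D(X)_\theta,
\end{equation}
so the left side is invariant under isogeny.

\begin{lemma}\label{lem:isotropy}
If $\underline{A}\in\wt{Y}_U(\F)$ and $H\subset A[p]$ is a $J$-module, then
$H=H^\perp$.
\end{lemma}

\begin{proof}
For each $\theta$, one of $\omega_{H,\theta}$ and $\omega_{H^\vee,\theta}$ is
non-zero, so $\D(H)_{\phi\theta}\neq0$. As $H$ has order $p^d$, each $\D(H)_\theta$
is a line. The kernel of $\D(A[p])\to\D(H)$ is therefore a sum of lines, one in each
of the mutually orthogonal planes $\D(A[p])_\theta$. The form is alternating, even
for $p=2$, because it is the reduction of a skew-symmetric form on a torsion-free
module. So this kernel is its own orthogonal complement.
\end{proof}

\subsection{Group schemes of height one}

\subsubsection{Lie algebras}\label{sss:lie}
A finite group scheme $K$ has \emph{height one} if it is killed by Frobenius and
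$\omega_K$ is locally free. We recall the following from
\cite[Exp.~VII$_{\mathrm A}$, 7.2--7.4]{SGA3}. The functor $\Lie$ is an equivalence
from such group schemes to vector bundles equipped with a $p$-linear endomorphism
$z\mapsto z^{[p]}$. The order of $K$ is $p^{\rk\Lie(K)}$. A homomorphism from $K$ to
any group scheme is determined by its effect on Lie algebras.

If $X$ is a $p$-divisible module, then $X[\Frob]$ has height one and Lie algebra
$\Lie(X)$. So the submodules of $X$ of height one correspond to the subbundles
$\bigoplus_\theta\gk_\theta$ of $\bigoplus_\theta\Lie(X)_\theta$ which are stable
under $z\mapsto z^{[p]}$. This map is $p$-linear and commutes with $\CO_{F,p}$, so
\begin{equation}\label{eqn:shift}
z\in\Lie(X)_\theta\ \Longrightarrow\ z^{[p]}\in\Lie(X)_{\phi\theta}.
\end{equation}

\begin{lemma}\label{lem:signature}
Let $K$ be a submodule of height one of a $p$-divisible module $X$, and let
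$k_\theta=\rk\Lie(K)_\theta$. Then
$\rk\Lie(X/K)_\theta=\rk\Lie(X)_\theta-k_\theta+k_{\phi^{-1}\theta}$.
\end{lemma}

\begin{proof}
We may work over a field. The Frobenius of $X/K$ factors as
$X/K\to X^{(p)}\to X^{(p)}/K^{(p)}$, which gives an exact sequence
\[
0\to X[\Frob]/K\to(X/K)[\Frob]\to K^{(p)}\to0 .
\]
The functor $\Lie$ is left exact, and comparing orders shows that it is exact on
groups of height one. The formula follows, since $\Lie(K^{(p)})_\theta$ has rank
$k_{\phi^{-1}\theta}$.
\end{proof}

\subsubsection{Extensions}
Partition $\Theta$ into
\[
I=\{\,\theta\mid\phi\theta\notin J\,\}\qquad\text{and}\qquad
I'=\{\,\theta\mid\phi\theta\in J\,\}.
\]
A module $K$ has \emph{type $I$} if it has height one and $\Lie(K)_\theta$ has rank
one for $\theta\in I$ and rank zero otherwise. Type $I'$ is defined similarly.

\begin{lemma}\label{lem:ext}
For a finite module $H$ the following are equivalent:
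\begin{enumerate}
\item $H$ is a $J$-module;
\item there is an exact sequence $0\to K'^\vee\to H\to K\to0$ with $K$ of type $I$
and $K'$ of type $I'$.
\end{enumerate}
Moreover the submodule $K'^\vee\subset H$ in (2) is unique.
\end{lemma}

\begin{proof}
Everything decomposes as a product over the primes $v\mid p$. So we may treat one
factor, writing $\F_q$ for $\CO_F/v$ and $\Theta$ for its set of embeddings.

Assume (1). By (\ref{eqn:nil}) we have $x_\theta^p=0$ for $\theta\in I$ and
$y_\theta^p=0$ for $\theta\in I'$. Let $\CA$ be the subalgebra and $\CJ$ the ideal
of $\CO_H$ generated by the $\CL_\theta$ for $\theta\in I$. Locally, $\CA$ is
spanned by the basis monomials $x^m$ with $m$ supported in $I$, and $\CJ$ by those
whose support meets $I$. Define $\CA',\CJ'\subset\CO_{H^\vee}$ in the same way using
$I'$. The duality of the monomial bases gives $\CA=(\CJ')^\perp$ and
$\CA'=\CJ^\perp$. Being the annihilator of an ideal, $\CA$ is a subcoalgebra. It is
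also stable under $\F_q$, and in particular under the antipode, so it is a Hopf
subalgebra. Since $\CO_H$ is locally free over $\CA$, the module $K=\Spec\CA$ is a
quotient of $H$. The kernel is $\Spec(\CO_H/\CJ)$, whose dual is $K'=\Spec\CA'$.
Locally $\CA=\CO_S[x_\theta]_{\theta\in I}/(x_\theta^p)$, so $K$ has type $I$.
Similarly $K'$ has type $I'$.

Assume (2). We first show that $p$ kills $H$. It kills $K$ and $K'$, so
multiplication by $p$ induces a homomorphism $K\to K'^\vee$. By \S\ref{sss:lie},
$\Lie(K'^\vee)=\mathcal{H}om(K',\G_a)$ embeds in $\omega_{K'}$, so its components
outside $I'$ vanish. The components of $\Lie(K)$ outside $I$ vanish. The
homomorphism is therefore zero on Lie algebras, and hence zero.

Now work locally on $S$. The order of $\F_q^\times$ is prime to $p$, so generators
of the $\omega_{K,\theta}$ lift to eigenvectors $x_\theta$ in the augmentation ideal
of $K$. They generate $\CO_K$, and comparing ranks gives
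$\CO_K=\CO_S[x_\theta]_{\theta\in I}/(x_\theta^p)$. Thus $\CO_K$ has a basis of
eigenvectors with characters $\prod_{\theta\in I}\theta^{m_\theta}$, where
$0\le m_\theta<p$. The same holds with $I'$ for $\CO_{K'}$, and hence for its dual
$\CO_{K'^\vee}$. Now $\CO_H$ is locally free over $\CO_K$, and its quotient by the
nilpotent ideal $(x_\theta)_{\theta\in I}$ is $\CO_{K'^\vee}$. So an eigenbasis of
$\CO_{K'^\vee}$ lifts to an $\CO_K$-basis of $\CO_H$ consisting of eigenvectors. The
characters occurring in $\CO_H$ are therefore the products
$\prod_{\theta\in\Theta}\theta^{m_\theta}$. For a fixed $\theta_0\in\Theta$ these
are the $\theta_0^n$ with $0\le n\le q-1$. Removing the constants leaves each
character exactly once, so $H$ is Raynaud.

Finally, $\CO_K$ is locally a direct summand of $\CO_H$, so $x_\theta$ generates
$\CL_\theta$ for $\theta\in I$. Hence $\CO_K$ is the subalgebra generated by these
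$\CL_\theta$, which proves uniqueness. Since $x_\theta^p=0$, (\ref{eqn:nil}) gives
the required condition on $\omega_H$. The dual exact sequence gives the condition on
$\omega_{H^\vee}$.
\end{proof}

\section{A Jacquet--Langlands relation}

\subsection{Splicing and unsplicing}
A $p$-divisible module $X$ has \emph{signature $t$} if $\Lie(X)_\theta$ has rank
$t_\theta$ and $\Lie(X^\vee)_\theta$ has rank $2-t_\theta$ for all $\theta$.

\begin{theorem}\label{thm:local}
Over any $\F$-scheme $S$, and compatibly with base change, the following groupoids
are equivalent:
\begin{enumerate}
\item pairs $(X_1,H)$, where $X_1$ has signature $1$ and $H\subset X_1$ is a
$J$-module;
\item triples $(X,K,K')$, where $X$ has signature $s$, $K\subset X$ has type $I$,
and $K'\subset X^\vee$ has type $I'$.
\end{enumerate}
Corresponding objects are related by a canonical isogeny $\alpha:X_1\to X$ with
$K'=\ker\alpha^\vee$ and $H=\alpha^{-1}(K)$.
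\end{theorem}

\begin{proof}
Given $(X_1,H)$, take the exact sequence of Lemma~\ref{lem:ext}, and let $\alpha$ be
the projection to $X=X_1/K'^\vee$. Then $K=H/K'^\vee\subset X$ and
$K'=\ker\alpha^\vee\subset X^\vee$.

Given $(X,K,K')$, let $\alpha:X_1\to X$ be the dual of $X^\vee\to X^\vee/K'$, and put
$H=\alpha^{-1}(K)$. Then $H$ is an extension of $K$ by $K'^\vee$, so it is a
$J$-module. The two constructions are mutually inverse by the uniqueness in
Lemma~\ref{lem:ext}.

In both directions $X_1^\vee=X^\vee/K'$ and $\rk\Lie(K')_\theta=j_{\phi\theta}$. So
Lemma~\ref{lem:signature} gives
\[
\rk\Lie(X_1^\vee)_\theta=\rk\Lie(X^\vee)_\theta+s_\theta-1 .
\]
Together with (\ref{eqn:height}), this shows that $X_1$ has signature $1$ if and
only if $X$ has signature $s$.
\end{proof}

The projective bundles now appear.

\begin{proposition}\label{prop:lines}
Let $X$ have signature $s$. Taking Lie algebras identifies the pairs $(K,K')$ in
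Theorem~\ref{thm:local}(2) with the tuples $(\ell_\theta)_{\theta\in\Sigma}$, where
$\ell_\theta$ is a line subbundle of $\Lie(X)_\theta$ if $s_\theta=2$, and of
$\Lie(X^\vee)_\theta$ if $s_\theta=0$.
\end{proposition}

\begin{proof}
By \S\ref{sss:lie}, we must choose graded subbundles $\gk\subset\Lie(X)$ and
$\gk'\subset\Lie(X^\vee)$ which are stable under $z\mapsto z^{[p]}$ and have the
following ranks:
\[
\begin{array}{c|cccc}
(j_\theta,j_{\phi\theta})&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
\Lie(X)_\theta&1&0&2&1\\
\gk_\theta&1&0&1&0\\ \hline
\Lie(X^\vee)_\theta&1&2&0&1\\
\gk'_\theta&0&1&0&1
\end{array}
\]
Choosing subbundles of these ranks amounts to choosing the lines $\ell_\theta$.
Stability is automatic by (\ref{eqn:shift}). Indeed if $\gk_\theta\ne0$, then
$\phi\theta\notin J$, and the first two columns show that
$\gk_{\phi\theta}=\Lie(X)_{\phi\theta}$. If $\gk'_\theta\neq0$, then
$\phi\theta\in J$, and the last two columns show that
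$\gk'_{\phi\theta}=\Lie(X^\vee)_{\phi\theta}$.
\end{proof}

\subsection{The unitary analogue}
For $\underline{A}\in\wt{M}^t_{U'}(S)$ put $X(A)=eA[p^\infty]$. This is a
$p$-divisible module of signature $t$.

\begin{lemma}\label{lem:transport}
Let $t,t'\in\{1,s\}$, let $\underline{A}\in\wt{M}^t_{U'}(S)$, and let
$\alpha:X(A)\to X'$ be a quasi-isogeny to a module of signature $t'$. Then there
exist $\underline{A}'\in\wt{M}^{t'}_{U'}(S)$, an identification $X(A')=X'$, and a
quasi-isogeny $A\to A'$ which respects $(\iota,\lambda,\eta)$ and induces $\alpha$.
These data are unique up to unique isomorphism.
\end{lemma}

\begin{proof}
The involution $*$ exchanges the two factors of $\CO_D\otimes\Z_p$. So $\lambda$
identifies $A[p^\infty]$ with $X(A)^2\times(X(A)^2)^\vee$, with its hyperbolic
pairing. A quasi-isogeny as in the statement must therefore induce
$\hat\alpha=\alpha^{\oplus2}\times((\alpha^{\oplus2})^\vee)^{-1}$ on $p$-divisible
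groups. This determines it up to prime-to-$p$ isogeny, which proves uniqueness.

For existence we may work locally and choose $n$ such that $p^n\hat\alpha$ is an
isogeny. Let $A'=A/\ker(p^n\hat\alpha)$, and transport $(\iota,\lambda,\eta)$ along
$p^{-n}$ times the projection. On $A'[p^\infty]=X'^2\times(X'^2)^\vee$ we obtain the
natural action of $\CO_D$ and the hyperbolic pairing. So $\iota'$ is $p$-integral,
$\lambda'$ is prime to $p$, and $\Lie(A')$ has the ranks prescribed by $t'$.
\end{proof}

Let $\wt{Z}_{U'}$ be the functor on $\F$-schemes which classifies pairs
$(\underline{A}_1,H)$, where $\underline{A}_1$ is a point of $\wt{M}^1_{U'}$ and
$H\subset X(A_1)$ is a $J$-module. Let $\wt{P}_{U'}$ be the fibre product over
$\wt{M}^s_{U',\F}$ of the $\P(\wt{\CV}_\theta)$ for $\theta\in\Sigma$.

\begin{theorem}\label{thm:unitary}
There are isomorphisms $\wt{Z}_{U'}\cong\wt{P}_{U'}$ commuting with $\Gamma$ and with
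all the $\rho_{gy}$. In particular $\wt{Z}_{U'}$ is a smooth $\F$-scheme.
\end{theorem}

\begin{proof}
For $\underline{A}\in\wt{M}^s_{U'}(S)$ and $X=X(A)$, the Hodge filtration gives
\[
0\to\omega_{X,\theta}\to\wt{\CV}_\theta\to\Lie(X^\vee)_\theta\to0 .
\]
So $\wt{\CV}_\theta$ is dual to $\Lie(X)_\theta$ if $s_\theta=2$, and equal to
$\Lie(X^\vee)_\theta$ if $s_\theta=0$. In either case, an invertible quotient of
$\wt{\CV}_\theta$ is the same as a line $\ell_\theta$ as in
Proposition~\ref{prop:lines}. Thus $\wt{P}_{U'}$ classifies triples
$(\underline{A},K,K')$, with $K\subset X$ of type $I$ and $K'\subset X^\vee$ of
type $I'$.

Given $(\underline{A}_1,H)$, apply Lemma~\ref{lem:transport} to the isogeny $\alpha$
of Theorem~\ref{thm:local} to obtain $(\underline{A},K,K')$. Given
$(\underline{A},K,K')$, apply it to $\alpha^{-1}$ to obtain $(\underline{A}_1,H)$.
These maps are mutually inverse by Theorem~\ref{thm:local} and the uniqueness in the
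lemma.

The isogeny $\alpha$ does not depend on $\lambda$ or $\eta$. A quasi-isogeny which
respects these structures still does so when, on both sides, $\lambda$ is scaled by
an element of $\Gamma$ and $\eta$ is translated by $gy$. This proves the
equivariance.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:ext} shows that $\CL_\theta$ is $\omega_{K,\theta}$ for
$\theta\in I$ and $\Lie(K')_\theta$ for $\theta\in I'$. For the four columns of the
table, the Raynaud bundle on $\wt{P}_{U'}$ is therefore
\[
\omega_{X,\theta},\qquad(\wedge^2\wt{\CV}_\theta)\otimes\CO(-1)_\theta,\qquad
\CO(1)_\theta,\qquad\Lie(X^\vee)_\theta,
\]
respectively. These are the formulas of \cite[\S5.4.1]{DKS}, which are used there
to construct the Serre filtration.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{The two sides as fibres}
The elements of $U'\cap E^\times$ act on each $\wt{\CV}_\theta$ by scalars, so
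$\Gamma$ acts on $\wt{P}_{U'}$ through a free action of $\ol{\Gamma}$. Put
\[
Z_{UV}=\wt{Z}_{UV}/\Gamma=\wt{P}_{UV}/\Gamma .
\]
This smooth $\F$-scheme maps to both $M^1_{UV}$ and $M^s_{UV}$, so
Lemma~\ref{lem:slice} provides two locally constant functions
$\kappa_1,\kappa_s:Z_{UV}\to C_V$. We claim that there are Hecke-equivariant
identifications
\begin{equation}\label{eqn:fibres}
\kappa_1^{-1}(1)=\Ybar_0(p)_J\qquad\text{and}\qquad
\kappa_s^{-1}(1)=\prod_{\theta\in\Sigma}\P_{\Ybar_\Sigma}(\CV_\theta).
\end{equation}
The second follows from Lemma~\ref{lem:slice} and the definition of $\CV_\theta$.

For the first, note that $\wt{Z}_{UV}=Z_{UV}\times_{M^1_{UV}}\wt{M}^1_{UV}$, since
both are $\ol{\Gamma}$-torsors over $Z_{UV}$. Consider
\[
T=\wt{Z}_{UV}\times_{\wt{M}^1_{UV}}\wt{Y}_U=Z_{UV}\times_{M^1_{UV}}\wt{Y}_U .
\]
By Lemma~\ref{lem:slice}, $T/\Gamma=\kappa_1^{-1}(1)$, and $T$ is \'etale over
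$Z_{UV}$, hence smooth over $\F$. The $\CO_{F,p}$-module $e(N\otimes\Z_p)$ is free of
rank one, and a fixed choice of basis identifies $X(N\otimes A)$ with $A[p^\infty]$.
So $T$ classifies pairs $(\underline{A},H)$, where $\underline{A}$ is a point of
$\wt{Y}_U$ and $H\subset A[p]$ is a $J$-module. By Lemma~\ref{lem:isotropy}, the
finite locally free subschemes $H$ and $H^\perp$ of $A[p]$ agree at all closed points
of $T$. As $T$ is reduced, they are equal. Hence $T=\wt{Y}_0(p)_J$ by
\S\ref{sss:strata}, which proves (\ref{eqn:fibres}).

\subsubsection{Construction of the isomorphism}
It remains to move one fibre onto the other. By Lemma~\ref{lem:slice}, the ratio
$\kappa_1/\kappa_s$ is invariant under all the $\rho_{gy}$. For $V_1\subset V$, the
map $Z_{UV_1}\to Z_{UV}$ is a base change of $M^s_{UV_1}\to M^s_{UV}$, so it is a
finite \'etale cover on whose fibres $V^p$ acts transitively. The ratio at level
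$UV_1$ therefore descends to a locally constant function $Z_{UV}\to C_{V_1}$. Letting
$V_1$ vary, we obtain functions
\[
r:\pi_0(Z_{UV})\longrightarrow\widehat{C}=\varprojlim_{V_1}C_{V_1}
\]
which lift $\kappa_1/\kappa_s$ and satisfy $r\circ\rho_{gy}=r$ for all $\rho_{gy}$.

The map $(\AEp)^\times\to\widehat{C}$ is surjective. Indeed it is surjective onto
$C_V$, and the compact group $V^p$ maps onto each $\ker(C_{V_1}\to C_V)$, hence onto
their limit. Fix a set-theoretic section $\sigma$ of this map, independent of $U$ and
$V$. For $\xi\in\widehat{C}$, the locus in $Z_{UV}$ where $r=\xi$ is open and closed,
and is preserved by all the Hecke morphisms. Let $\tau$ be the automorphism of
$Z_{UV}$ which acts on this locus as $\rho_{\sigma(\xi)}$. Since $\sigma(\xi)$ is
central, $\tau$ commutes with all the $\rho_{gy}$. Furthermore
\[
\kappa_s\circ\tau=(\kappa_1/\kappa_s)\,\kappa_s=\kappa_1 .
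\]
So by (\ref{eqn:fibres}), $\tau$ restricts to an isomorphism
\[
\Ybar_0(p)_J\stackrel{\sim}{\longrightarrow}
\prod_{\theta\in\Sigma}\P_{\Ybar_\Sigma}(\CV_\theta)
\]
which commutes with the $\rho_g$. Taking $g=1$ and $U_1=U_2$ shows that it is
independent of $V$. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{SGA3}

\bibitem[BBM]{BBM} P.~Berthelot, L.~Breen and W.~Messing,
\emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930,
Springer, 1982.

\bibitem[DR]{DR} P.~Deligne and M.~Rapoport,
\emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349,
Springer, 1973, 143--316.

\bibitem[DKS]{DKS} F.~Diamond, P.~Kassaei and S.~Sasaki,
\emph{A mod $p$ Jacquet--Langlands relation and Serre filtration via the geometry of
Hilbert modular varieties: Splicing and dicing}, Ast\'erisque 439 (2023);
arXiv:2001.00530, whose numbering we follow.

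\bibitem[DS]{DS} F.~Diamond and S.~Sasaki,
\emph{A Serre weight conjecture for geometric Hilbert modular forms in
characteristic $p$}, J. Eur. Math. Soc. 25 (2023).

\bibitem[GK]{GK} E.~Goren and P.~Kassaei,
\emph{Canonical subgroups over Hilbert modular varieties},
J. Reine Angew. Math. 670 (2012), 1--63.

\bibitem[He]{He} D.~Helm,
\emph{A geometric Jacquet--Langlands correspondence for $U(2)$ Shimura varieties},
Israel J. Math. 187 (2012), 37--80.

\bibitem[vHS]{vHS} P.~van Hoften and J.~Sempliner,
\emph{A geometric Jacquet--Langlands correspondence for Shimura varieties},
arXiv:2609.08549.

\bibitem[KMP]{KMP} W.~Kim and K.~Madapusi Pera,
\emph{$2$-adic integral canonical models}, Forum Math. Sigma 4 (2016).

\bibitem[Ki]{Ki} M.~Kisin,
\emph{Integral models for Shimura varieties of abelian type},
J. Amer. Math. Soc. 23 (2010), 967--1012.

\bibitem[Ko]{Ko} R.~Kottwitz,
\emph{Points on some Shimura varieties over finite fields},
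J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem[Mi]{Mi} G.~Micolet,
\emph{A mod $p$ geometric Jacquet--Langlands relation for quaternionic Shimura
varieties at ramified primes}, arXiv:2505.12488.

\bibitem[MB]{MB} L.~Moret-Bailly,
\emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\P^1$},
Ast\'erisque 86 (1981).

\bibitem[Od]{Od} T.~Oda,
\emph{The first de Rham cohomology group and Dieudonn\'e modules},
Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 63--135.

\bibitem[P]{P} G.~Pappas,
\emph{Arithmetic models for Hilbert modular varieties},
Compositio Math. 98 (1995), 43--76.

\bibitem[Ra]{Ra} M.~Rapoport,
\emph{Compactifications de l'espace de modules de Hilbert--Blumenthal},
Compositio Math. 36 (1978), 255--335.

\bibitem[RZ]{RZ} M.~Rapoport and T.~Zink,
\emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141,
Princeton, 1996.

\bibitem[Ray]{Ray} M.~Raynaud,
\emph{Sch\'emas en groupes de type $(p,\ldots,p)$},
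Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck (eds.),
\emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970;
Expos\'e VII$_{\mathrm A}$ by P.~Gabriel.

\bibitem[St]{St} H.~Stamm,
\emph{On the reduction of the Hilbert--Blumenthal-moduli scheme with
$\Gamma_0(p)$-level structure}, Forum Math. 9 (1997), 405--455.

\bibitem[TX]{TX} Y.~Tian and L.~Xiao,
\emph{On Goren--Oort stratification for quaternionic Shimura varieties},
Compositio Math. 152 (2016), 2134--2220.

\bibitem[XZ]{XZ} L.~Xiao and X.~Zhu,
\emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\end{thebibliography}

\end{document}
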